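\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\sF}{\mathsf F}
\newcommand{\sI}{\mathsf I}
\newcommand{\sS}{\mathsf S}
\newcommand{\eps}{\varepsilon}
\newcommand{\rk}{\operatorname{rank}}

\title{Intermediate phase for self-organised rigidity in $d\geq 3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A self-organised elastic network is a random network of bars in which each redundant bar is penalised by a factor $q\in[0,1)$. Such networks were proposed to explain the intermediate phase of covalent glasses. Whether this phase exists on a finite-dimensional lattice, especially at positive temperature $q>0$, has remained open. We prove that it does on $\Z^d$, $d\geq3$, when each site has sufficiently many degrees of freedom. Over an interval of densities, a giant rigid cluster is present with probability strictly between $0$ and $1$, and deleting a single bar can destroy it. The result applies to a periodic body--bar network in $\R^3$.

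The proof assigns to each site a charge, defined through a random basis of the rigidity matroid, whose mean is fixed by symmetry. A large rigid cluster with a large hole would force a charge imbalance of surface order. We exclude this by a multiscale argument and the log-concavity of the measure. An exact insertion identity then gives the probabilities of the floppy, isostatic and stressed states.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A network of bars is floppy if it has too few bars and stressed if it has too many. When bars are placed independently, these two regimes are expected to meet at a single density. Thorpe, Jacobs, Chubynsky and Phillips \cite{TJCP} proposed that a network which can adapt will avoid stress, and that this opens an \emph{intermediate phase} between them. We establish such a phase in thermal equilibrium on a lattice. The results are stated first in the language of percolation, and the linear algebra behind them is described afterwards.

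\subsection{Main results for self-organised networks}

Let $\Lambda=\Z^d/L\Z^d$ with $L$ a power of $2$, and let $N=L^d$. Fix integers $1\leq\ell\leq k$. Each site has $k$ degrees of freedom, and $\ell$ is the number of rigid motions. Each nearest-neighbour edge carries $k$ possible \emph{bars}. The set of all $dkN$ bars is $\cE$, and a \emph{network} is a subset $\omega\subset\cE$. We write $\omega[S]$ for the bars of $\omega$ with both ends in $S\subset\Lambda$. A network is \emph{independent}, or stress-free, if it obeys Maxwell's count everywhere:
\begin{equation}\label{e:count}
 |\omega[S]|\leq k|S|-\ell\qquad\text{for all nonempty }S\subset\Lambda .
\end{equation}
The independent networks form a matroid. For $k=\ell=\binom{n+1}2$ it describes generic frameworks of rigid bodies and bars in $\R^n$ \cite{Tay}.

The number of redundant bars of $\omega$ is $|\omega|-\rk\omega$. For $\lambda>0$ and $0\leq q<1$, the \emph{self-organised network} has law
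\begin{equation}\label{e:P}
 \P_{\lambda,q}[\omega]\propto\beta^{|\omega|}\,q^{|\omega|-\rk\omega},\qquad \beta=\frac{\lambda}{d-1},
\end{equation}
with $0^0=1$. The energy is that of Barr\'e, Bishop, Lookman and Saxena \cite{BBLS}, at temperature $1/\log(1/q)$. For $q=0$ only stress-free networks occur, as in the model of Chubynsky, Bri\`ere and Mousseau \cite{CBM}.

A set $S$ of at least two sites is \emph{rigid} if $\rk\omega[S]=k|S|-\ell$. A \emph{rigid cluster} is a maximal rigid set. A bar of $\omega$ is \emph{stressed} if it lies in a circuit of $\omega$. A \emph{stressed cluster} is the vertex set of a component of the graph formed by the stressed bars. A cluster is \emph{giant} if it has more than $N/2$ sites. Every network belongs to exactly one of three classes:
\begin{itemize}
\item $\sF$ (\emph{floppy}): there is no giant rigid cluster;
\item $\sI$ (\emph{isostatic}): there is a giant rigid cluster but no giant stressed cluster;
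\item $\sS$ (\emph{stressed}): there is a giant stressed cluster.
\end{itemize}

\begin{theorem}\label{t:main}
Let $d\geq3$. There are $k_0,c>0$, depending only on $d$, such that the following holds for $k\geq k_0$, $1\leq\ell\leq k$, $\lambda>0$ and $0\leq q<1$, with $\eps=e^{-ck}$.

With probability tending to $1$ as $L\to\infty$, every rigid or stressed cluster has at most $(\log N)^7$ or at least $(1-\eps^2)N$ sites. Moreover, every limit point $(\theta_\sF,\theta_\sI,\theta_\sS)$ of the probabilities of the three classes satisfies:
\begin{enumerate}
\item[(i)] If $\lambda\leq1-\eps$, then $\theta_\sF=1$.
\item[(ii)] If $\lambda\geq1+\eps$ and $q\lambda\leq1-\eps$, then
\begin{equation}\label{e:main}
 \theta_\sF=\frac{1-q\lambda+O(\eps^2)}{(1-q)\lambda},\qquad
 \theta_\sI=\bigl(\lambda-1+O(\lambda\eps^2)\bigr)\theta_\sF,\qquad
 \theta_\sS=\frac{q(\lambda-1)+O(\eps^2)}{1-q}.
\end{equation}
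In particular, $\theta_\sF>0$ and $\theta_\sI>0$.
\item[(iii)] If $q\lambda\geq1+\eps$, then $\theta_\sS=1$.
\end{enumerate}
\end{theorem}

Regime (ii) is the intermediate phase. For every fixed $q<1$ it is a nonempty interval once $k$ is large, and for $q=0$ it is a half-line. In this regime rigidity percolation obeys no zero--one law, although the volume is infinite and no parameter has been tuned. This behaviour was seen in simulations on random graphs \cite{BBLS} and, for $q=0$, on the triangular lattice \cite{CBM}. Rivoire and Barr\'e \cite{RB} suggested that in finite dimensions the intermediate phase could be confined to $q=0$. Its existence at positive temperature is raised as an open question in \cite{Chu}.

Bri\`ere, Chubynsky and Mousseau \cite{BCM} found numerically that networks in the intermediate phase stay at the very edge of rigidity. They hypothesised that a floppy network becomes rigid after finitely many insertions, each succeeding with the same probability. We confirm this for \eqref{e:P}, up to the error $O(\eps^2)$. Starting from $\omega$, add bars one at a time, each chosen uniformly from the bars that raise the rank. Let $\tau\geq0$ be the number added when the network first leaves $\sF$.

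\begin{theorem}\label{t:single}
In regime (ii) of Theorem~\ref{t:main}, the following hold as $L\to\infty$. Conditionally on $\sI$, deleting a uniformly chosen bar gives a floppy network with probability at least $1-O(\eps^2)-o(1)$. For every fixed $j\geq0$,
\begin{equation}
 \P_{\lambda,q}[\tau>j]=\P_{\lambda,q}[\sF]\Bigl(\frac{1+O(\eps^2)}{\lambda}\Bigr)^j+o(1).
\end{equation}
\end{theorem}

The papers \cite{BBLS,CBM} fix the number of bars rather than the fugacity. The phase has positive width in that ensemble too. Let $f(\lambda)=(1-q\lambda)/((1-q)\lambda)$, which decreases from $1$ to $0$ as $\lambda$ goes from $1$ to $1/q$. The law of $\omega$ given $|\omega|=M$ does not depend on $\lambda$.

\begin{theorem}\label{t:canonical}
Let $\lambda_1<\lambda_2$ lie in regime (ii). There is $c'>0$, independent of $L$, such that for all large $L$ there are at least $c'N$ consecutive integers $M$ with
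\begin{equation}
 f(\lambda_2)-O(\eps)\leq\P_{\lambda,q}\bigl[\sF\,\big|\,|\omega|=M\bigr]\leq f(\lambda_1)+O(\eps).
\end{equation}
\end{theorem}

Large $k$ does not require a large ambient dimension, because a site can be a flexible molecule. The following is proved in Appendix~\ref{a:molecule}.

\begin{corollary}\label{c:R3}
There is a $\Z^3$-periodic graph of bodies, permanent bars and optional bars, with finitely many of each per cell, such that Theorems~\ref{t:main}--\ref{t:canonical} hold for its generic body--bar frameworks in $\R^3$. Here $\omega$ is the set of optional bars present, and cluster sizes are measured in cells.
\end{corollary}

\subsection{The rigidity matroid and its insertion identity}\label{s:matroid}

A \emph{motion} is a vector $v\in(\R^k)^\Lambda$. It is \emph{trivial} if $v_x$ is independent of $x$ and lies in $\R^\ell\times\{0\}$. We identify a bar $e$ joining $x$ and $y$ with the linear functional
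\begin{equation}
 v\mapsto a_{e,x}\cdot v_x-a_{e,y}\cdot v_y .
\end{equation}
The vectors $a_{e,x},a_{e,y}\in\R^k$ agree in their first $\ell$ coordinates. Apart from this, all their coordinates, over all bars, are algebraically independent. These functionals represent the union of $\ell$ cycle matroids and $k-\ell$ bicircular matroids, and a set of them is linearly independent if and only if it satisfies \eqref{e:count}; see \cite{Whi}. Thus $S$ is rigid exactly when every motion of $S$ annihilated by $\omega[S]$ is trivial.

Let $\partial S$ be the set of lattice edges with exactly one end in $S$. We call a rigid set $S$ \emph{sealed} if no stressed bar lies on $\partial S$. The following standard facts are proved in Appendix~\ref{a:facts}.

\begin{proposition}\label{p:facts}
For every network $\omega$:
\begin{enumerate}
\item[(a)] Rigid sets are connected, and the union of two intersecting rigid sets is rigid.
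\item[(b)] A bar $e\notin\omega$ is in the span of $\omega$ if and only if its ends lie in a common rigid cluster. Adding such a bar does not change the rigid clusters.
\item[(c)] Rigid clusters and stressed clusters are sealed rigid sets. Every bar of $\omega$ inside a stressed cluster is stressed.
\item[(d)] If $S$ is a sealed rigid set, every basis of $\omega$ contains all bars of $\omega$ on $\partial S$, and exactly $k|S|-\ell$ bars inside $S$.
\end{enumerate}
\end{proposition}

Let $\chi(\omega,e)$ be $1$ if $e$ is in the span of $\omega$, and $0$ otherwise. Adding $e\notin\omega$ multiplies the weight in \eqref{e:P} by $\beta q^{\chi(\omega,e)}$. Hence, for every function $G$,
\begin{equation}\label{e:insertion}
 \E_{\lambda,q}\sum_{e\in\omega}G(\omega-e,e)=\beta\,\E_{\lambda,q}\sum_{e\notin\omega}q^{\chi(\omega,e)}G(\omega,e).
\end{equation}
We call this the \emph{insertion identity}. A version with $G=1$ was used in \cite{CBM} to compute entropies numerically.

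The identity explains \eqref{e:main}. Suppose the network has about $kN$ bars, and that either almost all or almost none of the $(d-1)kN$ absent bars are in its span. Then $G=1$ gives $1\approx\lambda(\theta_\sF+q(1-\theta_\sF))$, which forces $0<\theta_\sF<1$ when $1<\lambda<1/q$. The real work is to prove this all-or-nothing alternative. It must be done without knowing where the transition lies, since rare local defects shift it, and without independence between bars.

\subsection{Background on the intermediate phase and on random fields}

Experimental evidence for two transitions in chalcogenide glasses was reported in \cite{SBB}, and the theory is reviewed in \cite{Chu}. The treatments of random graphs in \cite{BBLS,RB} use the cavity method and are not rigorous. On the hierarchical lattices studied in \cite{Bar}, the intermediate phase is only a crossover. Rigorous work on rigidity percolation has mostly concerned independent bars, on lattices \cite{Hol} and on random graphs \cite{KMT,Pel}.

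The closest rigorous results for \eqref{e:P} concern $k=\ell=1$ and $q=0$, where $\omega$ is a random forest. Random forests do not percolate in $d=2$ \cite{BCHS}. Bauerschmidt, Crawford and Helmuth \cite{BCH} proved that they percolate at large fugacity in $d\geq3$. In \cite{BCH} a Ward identity fixes a zero-mode contribution that the multiscale analysis leaves undetermined, and \eqref{e:insertion} has the same function here. We know of no earlier proof, on a finite-dimensional lattice, that floppy and rigid states coexist over an interval or that an intermediate phase exists for $q>0$.

The condition $d\geq3$ enters as in the Imry--Ma argument \cite{IM}: fluctuations of size $r^{d/2}$ in a region of diameter $r$ are negligible compared with its surface $r^{d-1}$. We handle rough surfaces by the coarse-graining of Fisher, Fr\"ohlich and Spencer \cite{FFS} and Chalker \cite{Cha}. Our random field, however, is a nonlinear and nonlocal function of dependent variables. It counts matched degrees of freedom, as in the pebble game \cite{JH}. We localise it by comparing extreme boundary conditions, a device familiar from Hajek's work on balanced loads \cite{Haj}. Independence is replaced by the Lorentzian property of Br\"and\'en and Huh \cite{BH} and the entropy inequality of Cryan, Guo and Mousa \cite{CGM}.

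\subsection{Future directions for self-organised networks}

\subsubsection*{Few degrees of freedom}
We need $k$ to be large. Our theorems therefore do not cover the central-force triangular lattice simulated in \cite{CBM,BCM}, nor one rigid body per site in $\R^3$. In $d=2$ the fluctuations and the surface term have the same order, and we do not know what happens there even for large $k$.

\subsubsection*{The two transitions}
We locate the ends of the intermediate phase only up to the factor $1\pm\eps$. It would be interesting to show that there are two sharp critical points, and to describe the singularities of the free energy at them.

\subsection{Organisation and notation}

Section~\ref{s:consequences} states the all-or-nothing alternative, Theorem~\ref{t:dichotomy}, and deduces Theorems~\ref{t:main}--\ref{t:canonical} from it. Section~\ref{s:charge} introduces the charge, Section~\ref{s:multiscale} bounds its fluctuations, and Section~\ref{s:proof} proves Theorem~\ref{t:dichotomy}. Appendix~\ref{a:elementary} contains elementary facts about the model, and Appendix~\ref{a:molecule} constructs the molecules.

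The constants $c,C>0$ and those in $O(\cdot)$ depend only on $d$, and $c,C$ may change from line to line. We take $k$ large depending on $d$, and then $L$ large. Terms $o(1)$ vanish as $L\to\infty$ with the other parameters fixed. We write $m(\partial S)$ for the number of bars of $\omega$ on $\partial S$.

\section{Consequences of combining the dichotomy and the insertion identity}\label{s:consequences}

The geometric part of the proof uses the law of $\omega$ only through its symmetry, its density, and the following inequality, which is proved in Section~\ref{s:concentration}. Let $Z_M=\sum_{|\omega|=M}q^{|\omega|-\rk\omega}$.

\begin{proposition}\label{p:conc}
Let $\P$ be $\P_{\lambda,q}$, or $\P_{\lambda,q}$ conditioned on $|\omega|=M$. Suppose that $g(\omega)$ depends on at most $n$ bars and changes by at most $1$ when a bar is added. Then
\begin{equation}\label{e:conc}
 \P[g-\E g\geq s]\leq\exp\bigl(-s^2/(44n)\bigr)\qquad(s\geq0).
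\end{equation}
Moreover, the sequence $(Z_M)$ is log-concave.
\end{proposition}

\begin{theorem}\label{t:dichotomy}
Let $d\geq3$. There are $k_0,c>0$ such that the following holds for $k\geq k_0$ and $1\leq\ell\leq k$, with $\delta=e^{-ck}$. Let $\P$ be a law on networks that is invariant under the automorphisms of the torus, satisfies \eqref{e:conc}, and has $\E|\omega|\geq0.9kN$.

Then with probability $1-o(1)$, uniformly in $\P$, there is a set $\cD\subset\Lambda$ with $|\cD|\leq\delta N$ and the following property. Every sealed rigid set either contains $\Lambda\setminus\cD$, or is contained in $\cD$ and has at most $(\log N)^7$ sites.
\end{theorem}

We set $\eps=\sqrt\delta$. Let $\cR$ be the event that the conclusion of Theorem~\ref{t:dichotomy} holds and that $|\omega|$ is within $N^{2/3}$ of its mean. By \eqref{e:conc}, $\P[\cR]=1-o(1)$. On $\cR$, call a bar \emph{typical} if both its ends lie outside $\cD$. At most $2d\delta kN$ bars are not typical.

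\begin{lemma}\label{l:typical}
Let $\omega\in\cR$ and let $e$ be a typical bar.
\begin{enumerate}
\item[(a)] If $e\notin\omega$, then $e$ is in the span of $\omega$ if and only if $\omega\notin\sF$.
\item[(b)] If $e\in\omega$, then $e$ is stressed if and only if $\omega\in\sS$.
\item[(c)] If $e\in\omega$ and $\omega\in\sI$, then $\omega-e\in\sF$.
\end{enumerate}
For any bar $e\in\omega$, if $\omega\in\sF$ then $\omega-e\in\sF$, and if $\omega\in\sS$ then $\omega-e\notin\sF$.
\end{lemma}

\begin{proof}
Giant clusters contain both ends of a typical bar, and other clusters contain neither. So (a) and (b) follow from Proposition~\ref{p:facts}(b) and (c).

For (c), note that $e$ is unstressed by (b), so $\omega$ and $\omega-e$ have the same stressed bars. A giant rigid cluster of $\omega-e$ would thus be a sealed rigid set of $\omega$, and would contain both ends of $e$. Then $e$ would be in the span of $\omega-e$, a contradiction.

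Deleting a bar creates no rigid sets, which gives the claim for $\sF$. Now let $\omega\in\sS$. Deleting a stressed bar leaves the rigid clusters unchanged, by Proposition~\ref{p:facts}(b). Deleting an unstressed bar leaves the giant stressed cluster unchanged.
\end{proof}

\subsection{Fixed fugacity}

\begin{proof}[Proof of Theorem~\ref{t:main}]
If $\beta/(1+\beta)\leq0.95/d$, then we are in regime (i), and Lemma~\ref{l:low} shows that all rigid sets have at most $\log N$ sites with probability $1-o(1)$. Otherwise the same lemma gives $\E_{\lambda,q}|\omega|\geq0.9kN$. Then Theorem~\ref{t:dichotomy} applies and gives the claim on cluster sizes.

Pass to a subsequence along which the three probabilities converge and $\E_{\lambda,q}|\omega|/(kN)$ converges to some $\mu$. On $\cR\setminus\sF$, the giant rigid cluster contains at least $k(1-\delta)N-\ell$ bars. On $\cR\setminus\sS$, no typical bar is stressed, while the unstressed bars are independent and so number at most $kN$. Since $|\omega|$ is concentrated,
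\begin{equation}\label{e:mu}
 \theta_\sF<1\ \Longrightarrow\ \mu\geq1-\delta,\qquad\qquad
 \theta_\sS<1\ \Longrightarrow\ \mu\leq1+2d\delta .
\end{equation}
The stochastic bounds in Lemma~\ref{l:low} give
\[
 \frac{dq\lambda}{d-1+q\lambda}\leq\mu\leq\frac{d\lambda}{d-1+\lambda}.
\]
Hence $\mu\leq1-\eps/2$ in regime (i) and $\mu\geq1+\eps/2$ in regime (iii). Both claims now follow from \eqref{e:mu}.

In regime (ii), apply \eqref{e:insertion} with $G(\omega,e)=1_\sF(\omega)$, and then with $G=\chi$. Evaluate the sums by Lemma~\ref{l:typical}, divide by $kN$, and let $L\to\infty$. Using $q\beta\leq1$, we obtain
\begin{align}
 \mu\theta_\sF+(\mu+O(\delta))\theta_\sI&=\beta(d-\mu+O(\delta))\theta_\sF,\label{e:A}\\
 \mu\theta_\sS&=q\beta(d-\mu)(1-\theta_\sF)+O(\delta).\label{e:B}
\end{align}
If $\mu<1-\delta$, then $\theta_\sF=1$ by \eqref{e:mu}, and \eqref{e:A} gives $\mu\geq\lambda(1-O(\delta))>1$. If $\mu>1+2d\delta$, then $\theta_\sS=1$, and \eqref{e:B} gives $\mu\leq q\lambda+O(\delta)<1$. Both are contradictions, so
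\begin{equation}\label{e:pinned}
 \mu=1+O(\delta).
\end{equation}
Therefore \eqref{e:A} and \eqref{e:B} become
\[
 \theta_\sF+\theta_\sI=(1+O(\delta))\lambda\theta_\sF,\qquad
 \theta_\sS=q\lambda(1-\theta_\sF)+O(\delta).
\]
The first equation is the formula for $\theta_\sI$. It also gives $1-\theta_\sS=\lambda\theta_\sF+O(\delta)$. Adding this to the second equation yields $1=q\lambda+(1-q)\lambda\theta_\sF+O(\delta)$, and the formulas for $\theta_\sF$ and $\theta_\sS$ follow. Positivity holds because $1-q\lambda\geq\eps$ and $\lambda-1\geq\lambda\eps/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:single}]
The first claim follows from Lemma~\ref{l:typical}(c), \eqref{e:pinned} and $\theta_\sI>0$.

For the second, let $g$ take values in $[0,1]$ and vanish outside $\sF$. For $\omega\in\sF$, let $Kg(\omega)$ be the average of $g(\omega+e)$ over the bars $e$ not in the span of $\omega$. Set $Kg=0$ outside $\sF$. Then $\P_{\lambda,q}[\tau>j]=\E_{\lambda,q}K^j1_\sF$.

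On $\cR\cap\sF$ there are $(1+O(\delta))(d-1)kN$ bars outside the span, and $(1+O(\delta))kN$ unstressed bars. Apply \eqref{e:insertion} with $G(\omega,e)=(1-\chi(\omega,e))g(\omega+e)$. Since $g(\omega+e)=0$ whenever $\omega\notin\sF$, this gives, uniformly in $g$,
\[
 \E_{\lambda,q}Kg=\frac{1+O(\delta)}{\beta(d-1)kN}\,\E_{\lambda,q}\bigl[g\cdot\#\{\text{unstressed bars}\}\bigr]+o(1)
 =\frac{1+O(\delta)}{\lambda}\,\E_{\lambda,q}g+o(1).
\]
Iterating $j$ times completes the proof.
\end{proof}

\subsection{Fixed number of bars}

\begin{proof}[Proof of Theorem~\ref{t:canonical}]
Let $M_i=\E_{\lambda_i,q}|\omega|$. The derivative of $\E_{\lambda,q}|\omega|$ in $\log\lambda$ is the variance of $|\omega|$. So by Lemma~\ref{l:variance}, $M_2-M_1$ is at least a positive constant times $N$. Consider any integer $M$ with $M_1+N^{2/3}<M<M_2-N^{2/3}$. By \eqref{e:pinned}, $M=(1+O(\delta))kN$.

By \eqref{e:conc}, every most likely value of $|\omega|$ under $\P_{\lambda_i,q}$ is within $N^{2/3}$ of $M_i$. The ratios $Z_M/Z_{M+1}$ increase with $M$ by log-concavity. It follows that $\hat\lambda=(d-1)Z_M/Z_{M+1}$ lies in $[\lambda_1,\lambda_2]$. Counting networks with $M+1$ bars, one of them marked, gives
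\[
 (M+1)Z_{M+1}=Z_M\,\E_{\lambda,q}\Bigl[\sum_{e\notin\omega}q^{\chi(\omega,e)}\,\Big|\,|\omega|=M\Bigr].
\]
Theorem~\ref{t:dichotomy} applies to the conditioned law. If $\theta$ is the conditional probability of $\sF$, Lemma~\ref{l:typical}(a) turns the last display into $1/\hat\lambda=\theta+q(1-\theta)+O(\delta)$. Since $1-q\geq\eps$, we get $\theta=f(\hat\lambda)+O(\eps)$.
\end{proof}

\section{The charge of a random basis}\label{s:charge}

\subsection{Definition of the charge}

The \emph{pins} at $x$ are the $k$ coordinate functionals of $v_x$. Fix an ordering of all bars and pins in which the bars come first. Go through the bars of $\omega$ and all the pins in this order, and keep each element that is not in the span of those before it. The result is the \emph{greedy basis}. It has $kN$ elements, and its bars form a basis of $\omega$.

Define the \emph{charge}
\begin{equation}
 \varphi_x(\omega)=\text{average of }\Bigl(\#\{\text{kept pins at }x\}+\tfrac12\#\{\text{kept bars at }x\}\Bigr),
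\end{equation}
where the average is over all such orderings. Write $\varphi(T)=\sum_{x\in T}\varphi_x$. By genericity, the linear dependencies among bars and pins are invariant under translations. Thus, for every $\omega$ and every translation invariant law,
\begin{equation}\label{e:neutral}
 \varphi(\Lambda)=kN,\qquad \E\varphi_x=k .
\end{equation}
This identity is exact, whatever the density of bars. It is the reason we never need to locate the transition.

\subsection{Holes in rigid sets}

\begin{lemma}\label{l:hole}
Let $S$ be a sealed rigid set, and let $H$ be a component of $\Lambda\setminus S$. Then
\begin{equation}
 k|H|-\varphi(H)\geq\tfrac12m(\partial H)-\ell .
\end{equation}
If $H$ is a single site, then $m(\partial H)\leq k$.
\end{lemma}

\begin{proof}
Fix an ordering, and let $n_H$ be the number of kept pins in $H$ and kept bars inside $H$. Since $\partial H\subset\partial S$, Proposition~\ref{p:facts}(d) shows that all $m(\partial H)$ bars on $\partial H$ are kept, as are $k|S|-\ell$ bars inside $S$. All these elements are independent functionals on $(\R^k)^{S\cup H}$. Hence
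\[
 k|S|-\ell+m(\partial H)+n_H\leq k|S|+k|H| .
\]
As $\varphi(H)$ is the average of $n_H+\frac12m(\partial H)$, the first claim follows. If $|H|=1$, counting only bars and using \eqref{e:count} gives $k|S|-\ell+m(\partial H)\leq k(|S|+1)-\ell$.
\end{proof}

\subsection{Local approximation}

The charge at a site depends on the whole network. The next lemma traps it between two local functions.

\begin{lemma}\label{l:local}
For every integer $b\geq1$ there are functions $\varphi^{\pm,b}_x(\omega)$ such that:
\begin{enumerate}
\item[(a)] $\varphi_x^{-,b}\leq\varphi_x\leq\varphi_x^{+,b}$;
\item[(b)] $\varphi_x^{\pm,b}$ depends only on bars with an end within $\ell^\infty$-distance $b$ of $x$;
\item[(c)] $\sum_x|\varphi_x^{\pm,b}(\omega+e)-\varphi_x^{\pm,b}(\omega)|\leq4$ for every bar $e$;
\item[(d)] $|\E\varphi_x^{\pm,b}-k|\leq2dk/b$ for every translation invariant law.
\end{enumerate}
\end{lemma}

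\begin{proof}
Inserting a vector into an ordered list changes the greedy basis in at most two elements. Indeed, only the new vector can enter, and the rank does not decrease. So if $b>L/2$, we may take $\varphi^{\pm,b}=\varphi$.

Let $b\leq L/2$, and let $B$ be a translate of $\{1,\dots,b\}^d$. Fix an ordering, and list the pins in $B$ and the bars of $\omega$ with an end in $B$. Let $I^+$ be the greedy basis of this list. Let $I^-$ be the greedy basis of the same list after each functional is restricted to motions supported in $B$. Let $I$ be the set of listed elements that belong to the global greedy basis.

An element spanned by earlier listed elements is spanned by earlier elements, so $I\subset I^+$. A linear relation remains true after restriction, and unlisted elements restrict to zero, so $I^-\subset I$. The list contains all pins in $B$, and it involves only sites in or adjacent to $B$. Therefore
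\[
 |I^-|=kb^d,\qquad |I^+|\leq kb^d+2dkb^{d-1}.
\]

For $x\in B$, define $\varphi_x^{\pm,B}$ like $\varphi_x$, with $I^\pm$ in place of the greedy basis. Then
\[
 \varphi^{-,B}_x\leq\varphi_x\leq\varphi_x^{+,B},\qquad
 \sum_{x\in B}(\varphi^{+,B}_x-\varphi^{-,B}_x)\leq2dkb^{d-1}.
\]
Set $\varphi_x^{\pm,b}=b^{-d}\sum_{B\ni x}\varphi_x^{\pm,B}$. Properties (a) and (b) are clear. A bar meets at most $2b^d$ boxes and changes each $I^\pm$ in at most two elements, which gives (c). Summing over the $N$ boxes gives $\sum_x(\varphi_x^{+,b}-\varphi_x^{-,b})\leq2dkN/b$. With (a), \eqref{e:neutral} and translation invariance, this gives (d).
\end{proof}

\section{Multiscale analysis of the charge}\label{s:multiscale}

\subsection{Concentration}\label{s:concentration}

We use the following published results.

For a matroid on $R$ elements and $0<q\leq1$, the polynomial $\sum_\omega q^{-\rk\omega}w_0^{R-|\omega|}\prod_{e\in\omega}w_e$ is Lorentzian. Lorentzian polynomials are strongly log-concave, and bivariate ones have log-concave coefficients. The class is preserved by differentiation, nonnegative linear substitutions and polarisation. All of this is in \cite{BH}.

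Next let $\pi$ be a strongly log-concave distribution on the $r$-element subsets $\sigma$ of a finite set. Let $P$ be the reversible chain that removes a uniformly chosen element of $\sigma$, and then adds an element with probability proportional to the $\pi$-weight of the result. By \cite[Theorem~1]{CGM}, for every function $u$,
\begin{equation}\label{e:mlsi}
 \operatorname{Ent}_\pi(e^u)\leq\frac r2\sum_{\sigma,\sigma'}\pi(\sigma)P(\sigma,\sigma')\bigl(e^{u(\sigma)}-e^{u(\sigma')}\bigr)\bigl(u(\sigma)-u(\sigma')\bigr).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{p:conc}]
It suffices to treat $q>0$ and then let $q\downarrow0$. Setting all $w_e$ equal to $qw$ shows that $(Z_M)$ is log-concave.

Replace $w_e$ by $\beta qw_e$ and polarise $w_0$ into $R$ new variables. This gives a strongly log-concave law $\pi$ on $R$-element subsets $\sigma$ of a set containing $\cE$, such that $\sigma\cap\cE$ has law $\P_{\lambda,q}$. For the conditioned law, take instead the coefficient of $w_0^{R-M}$, which is Lorentzian of degree $M$. In either case, regard $g$ as a function of $\sigma$.

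Apply \eqref{e:mlsi} with $u=tg$ and $0\leq t\leq\frac12$. A transition contributes only if it removes or adds one of the $n$ bars on which $g$ depends. By reversibility, we may keep only the transitions that remove one, at the cost of a factor $2$. From any $\sigma$, these have total probability at most $n/r$. Each changes $g$ by at most $2$, so the product of the two brackets is at most $4t^2e^{2t}e^{tg(\sigma)}$. Thus
\[
 \operatorname{Ent}_\pi(e^{tg})\leq11nt^2\,\E e^{tg}.
\]
Equivalently, the derivative of $t^{-1}\log\E e^{tg}$ is at most $11n$. Integrating gives $\log\E e^{t(g-\E g)}\leq11nt^2$. For $s\leq n$, Markov's inequality with $t=s/(22n)$ gives \eqref{e:conc}. For $s>n$ the event is empty.
\end{proof}

\subsection{Contours and coarse-graining}

Call $T\subset\Lambda$ \emph{admissible} if $1\leq|T|\leq N/2$ and both $T$ and $\Lambda\setminus T$ are connected. We use the isoperimetric inequality for a cube $Q$ \cite{BL}: for $U\subset Q$, the number of edges of $Q$ between $U$ and $Q\setminus U$ is at least
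\begin{equation}\label{e:iso}
 c\min\{|U|,|Q\setminus U|\}^{(d-1)/d}.
\end{equation}

\begin{lemma}\label{l:walk}
Let $T\ni x$ be admissible with $|\partial T|=A$. Then $|T|\leq CA^{d/(d-1)}$, and $A\geq4d-2$ if $|T|\geq2$. There is a lattice walk from $x$, of length at most $CA$, that traverses every edge of $\partial T$. In particular, there are at most $e^{CA}$ such sets $T$ for given $x$ and $A$.
\end{lemma}

\begin{proof}
The volume bound is \eqref{e:iso} for the cube of side $L$. It implies that $x$ is within distance $CA$ of $\partial T$. If $|T|\geq2$ and $A<4d-2$, it also implies $|T|<L$, so $T$ contains no axis-parallel circle. But two sites of $T$ lie on at least $2d-1$ such circles, each of which then has two edges in $\partial T$. This is a contradiction.

For the walk we use a cycle space argument, as in \cite{Tim}. Call two edges of $\partial T$ adjacent if they lie on a common plaquette, and split $\partial T$ into connected classes. A class $\Gamma$ can be traversed in $C|\Gamma|$ steps. So we are done if there is only one class.

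Suppose there are several. No class has the form $\partial U$, because $T$ and $\Lambda\setminus T$ are connected by edges outside $\partial T$, which would force $U$ to be one of these two sets. So each class meets some cycle in an odd number of edges. It meets every plaquette in an even number of edges. Modulo $2$, all cycles are generated by plaquettes and axis-parallel circles. Hence each class meets some circle, and therefore all $L^{d-1}$ circles parallel to it, in an odd number of edges. There are thus at most $A/L^{d-1}$ classes, and moving between them takes at most $dA$ steps in total.

Finally, $T$ is determined by $x$ and $\partial T$, and $\partial T$ is a subset of the edges of the walk.
\end{proof}

Partition $\Lambda$ into nested \emph{$j$-cubes} of side $2^j$, for $0\leq j\leq\log_2L$.

\begin{lemma}\label{l:coarse}
For every $x$ and $A$ there are sets $\cH_j$ of nonzero functions $\Lambda\to\{0,\pm1\}$ such that, with $a=2^j$:
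\begin{enumerate}
\item[(a)] every admissible $T\ni x$ with $|\partial T|=A$ satisfies $1_T=\sum_jh_j$ for some $h_j\in\cH_j\cup\{0\}$;
\item[(b)] the support of each $h\in\cH_j$ consists of at most $C_1Aa^{1-d}$ of the $j$-cubes, all within distance $CA$ of $x$;
\item[(c)] $|\cH_j|\leq\exp(C(j+1)Aa^{1-d})$.
\end{enumerate}
In particular, $\cH_j$ is empty unless $a^{d-1}\leq C_1A$.
\end{lemma}

\begin{proof}
Call a $j$-cube \emph{full} if more than half of its sites are in $T$, and let $T_j$ be the union of the full $j$-cubes. Then $T_0=T$, and $T_j$ is empty for $2^j=L$. Set $h_j=1_{T_j}-1_{T_{j+1}}$, and let $\cH_j$ be the set of nonzero $h_j$ that arise in this way. This gives (a).

Call a $(j+1)$-cube \emph{mixed} if it contains both a full and a non-full $j$-cube. The function $h_j$ vanishes outside the mixed cubes. By \eqref{e:iso}, each mixed cube contains at least $ca^{d-1}$ edges of $\partial T$. So at most $n=\lfloor C_1Aa^{1-d}\rfloor$ of the $j$-cubes lie in mixed cubes. The walk of Lemma~\ref{l:walk} visits every mixed cube, and (b) follows.

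For (c) we may assume $n\geq1$. List the mixed cubes in the order of first visit. Starting from the $(j+1)$-cube of $x$, record their successive displacements $z_i\in\Z^d$ in units of $2a$. There are at most $n$ of these, and
\[
 \sum_i|z_i|_1\leq CA/a+dn\leq D,\qquad D=\lceil Cna^{d-2}\rceil .
\]
The number of such lists is at most $(n+1)2^{dn}\binom{D+dn}{dn}\leq e^{C(j+1)n}$. On each mixed cube, $h_j$ has at most $3^{2^d}$ possible forms.
\end{proof}

\subsection{The charge inside a contour}

Call an admissible set $T$ with $|\partial T|=A$ \emph{bad} if
\begin{equation}\label{e:bad}
 m(\partial T)<0.8\,kA/d\qquad\text{or}\qquad\bigl|\varphi(T)-k|T|\bigr|\geq0.1\,kA/d .
\end{equation}

\begin{proposition}\label{p:bad}
Assume the hypotheses of Theorem~\ref{t:dichotomy}. For every $x$ and $A\geq1$ there is an event $\cB_{x,A}$, depending only on bars within distance $CA$ of $x$, such that
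\begin{equation}
 \P[\cB_{x,A}]\leq\exp(-ckA^{1/4}),
\end{equation}
and such that outside $\cB_{x,A}$ no bad set $T\ni x$ has $|\partial T|=A$.
\end{proposition}

\begin{proof}
By symmetry, each lattice edge carries at least $0.9k/d$ bars on average. The variable $m(\partial T)$ depends on $kA$ bars. By \eqref{e:conc} and Lemma~\ref{l:walk}, the probability that some $T$ satisfies the first condition in \eqref{e:bad} is at most $e^{CA-ckA}$. We include this event in $\cB_{x,A}$.

For the second condition, let $\gamma=1/(2d+4)$. Choose $C_2\geq1$, depending only on $d$, so large that
\begin{equation}\label{e:C2}
 \frac{2dC_1+1}{C_2}\sum_{j\geq0}2^{-\gamma j}<\frac{0.1}d .
\end{equation}
At scale $a=2^j$ we use Lemma~\ref{l:local} with $b=\lceil C_2a^{1+\gamma}\rceil$. For $h\in\cH_j\cup(-\cH_j)$, set
\[
 g_h=\sum_{y:\,h_y=1}(\varphi_y^{+,b}-k)-\sum_{y:\,h_y=-1}(\varphi_y^{-,b}-k)\ \geq\ \sum_yh_y(\varphi_y-k).
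\]
The support of $h$ has at most $C_1Aa$ sites. So Lemma~\ref{l:local}(d) gives
\[
 \E g_h\leq C_1Aa\cdot\frac{2dk}b\leq\frac{2dC_1}{C_2}\,kAa^{-\gamma}.
\]
By Lemma~\ref{l:local}(b) and (c), the function $g_h$ changes by at most $8$ when a bar is added, and it depends on at most $CkAa^{1-d}b^d\leq CkAa^{1+d\gamma}$ bars. Since $(d+2)\gamma=\frac12$, inequality \eqref{e:conc} gives
\begin{equation}\label{e:gh}
 \P\Bigl[g_h\geq\frac{2dC_1+1}{C_2}\,kAa^{-\gamma}\Bigr]
 \leq\exp\Bigl(-\frac{c\,k^2A^2a^{-2\gamma}}{kAa^{1+d\gamma}}\Bigr)=\exp(-ckAa^{-3/2}).
\end{equation}

Add to $\cB_{x,A}$ the events in \eqref{e:gh}, for all $j$ and $h$. Because $d\geq3$, Lemma~\ref{l:coarse}(c) gives $|\cH_j|\leq\exp(CAa^{-3/2})$. For large $k$, scale $j$ therefore contributes probability at most $\exp(-ckAa^{-3/2})$. Only scales with $a\leq CA^{1/2}$ occur, and for these $Aa^{-3/2}\geq cA^{1/4}$. Summing over $j$ gives the stated probability bound. These scales also have $b\leq CA$, which gives the stated locality.

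Outside $\cB_{x,A}$, Lemma~\ref{l:coarse}(a) and \eqref{e:C2} give
\[
 \bigl|\varphi(T)-k|T|\bigr|\leq\sum_j\Bigl|\sum_yh_{j,y}(\varphi_y-k)\Bigr|<0.1\,kA/d .\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{t:dichotomy}}\label{s:proof}

Let $\cD$ be the union of the bad sets, and let $A_*=(\log N)^4$. By Proposition~\ref{p:bad}, the probability that $\cB_{x,A}$ occurs for some $x$ and some $A_*<A\leq dN$ is at most $dN^{2-ck}=o(1)$. Outside this event, every bad set has at most $CA_*^{d/(d-1)}\leq(\log N)^7$ sites, and
\[
 |\cD|\leq Y,\qquad Y=\#\{x:\cB_{x,A}\text{ occurs for some }A\leq A_*\}.
\]
Proposition~\ref{p:bad} gives $\E Y\leq e^{-ck}N$, and shows that adding a bar changes $Y$ by at most $CA_*^d$. By \eqref{e:conc}, $Y\leq\E Y+N^{2/3}$ with probability $1-o(1)$. After decreasing $c$, we have $|\cD|\leq\delta N$ with probability $1-o(1)$.

Now let $S$ be a sealed rigid set, and let $H$ be a component of $\Lambda\setminus S$. Since $S$ is connected, so is $\Lambda\setminus H$. Put $T=H$ if $|H|\leq N/2$, and $T=\Lambda\setminus H$ otherwise. Then $T$ is admissible, and we claim that it is bad. Let $A=|\partial T|$.

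If $|T|=1$, then $T=H$, because $|S|\geq2$. Here $A=2d$, and Lemma~\ref{l:hole} gives $m(\partial T)\leq k=0.5\,kA/d$. So $T$ is bad.

If $|T|\geq2$, then $A\geq4d-2\geq10d/3$, and hence $\ell\leq k\leq0.3\,kA/d$. Suppose the first condition in \eqref{e:bad} fails. By \eqref{e:neutral} and Lemma~\ref{l:hole},
\[
 \bigl|\varphi(T)-k|T|\bigr|=\bigl|\varphi(H)-k|H|\bigr|\geq0.4\,kA/d-\ell\geq0.1\,kA/d .
\]
So again $T$ is bad.

If some component $H$ has more than $N/2$ sites, then $S$ lies in the bad set $\Lambda\setminus H$. In that case $S\subset\cD$ and $|S|\leq(\log N)^7$. Otherwise every component of $\Lambda\setminus S$ is bad, and $S\supset\Lambda\setminus\cD$. \qed

\appendix

\section{Elementary properties of self-organised networks}\label{a:elementary}

\subsection{Proof of Proposition~\ref{p:facts}}\label{a:facts}

(a) If $S$ splits into two parts with no bar between them, give one part a nonzero trivial motion and keep the other fixed. Thus $S$ is not rigid. The second claim holds because trivial motions that agree at one site are equal.

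For the rest, let $F$ be a circuit with vertex set $V$. Being minimally dependent, $F$ has exactly $k|V|-\ell+1$ bars by \eqref{e:count}. So $V$ is rigid for $F-e$, for every $e\in F$.

(b) If $e$ is in the span of $\omega$, it forms a circuit with bars of $\omega$, so its ends lie in a rigid set. Conversely, if $S$ is rigid, then $\omega[S]$ spans all functionals on $(\R^k)^S$ that vanish on trivial motions. Finally, let $e$ lie inside the rigid cluster $S$, and let $S'$ be rigid for $\omega+e$ and contain both ends of $e$. Then $S\cup S'$ is rigid for $\omega+e$. As $\omega[S]$ spans $e$, it is also rigid for $\omega$, so $S'\subset S$.

(c) A stressed bar lies inside a rigid set, so by (a) it cannot leave a rigid cluster. A stressed cluster is sealed by definition. It is a connected union of circuits, so by (a) it is rigid for the stressed bars alone. These bars span every bar inside it, so no bar of $\omega$ inside it is unstressed.

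(d) Unstressed bars belong to every basis. A bar of $\omega[S]$ outside the basis forms a circuit with basis bars. This circuit is connected and avoids $\partial S$, so it lies inside $S$. Hence the basis bars inside $S$ span $\omega[S]$. \qed

\subsection{Low density}

\begin{lemma}\label{l:low}
Let $p=\beta/(1+\beta)$. The law $\P_{\lambda,q}$ lies stochastically between the product measures with densities $q\beta/(1+q\beta)$ and $p$. If $p\leq0.95/d$, then a given site lies in a rigid set of at least $s$ sites with probability at most $e^{-cks}$. If $p\geq0.95/d$, then $\E_{\lambda,q}|\omega|\geq0.9kN$.
\end{lemma}

\begin{proof}
Given all other bars, a bar is present with probability $p$ or $q\beta/(1+q\beta)$. This gives the stochastic bounds.

Let $p\leq0.95/d$. A set $S\neq\Lambda$ of $s\geq2$ sites has $|\partial S|\geq2d$, so it contains at most $d(s-1)$ lattice edges. Under the product measure, it therefore contains at most $0.96k(s-1)$ bars on average. For large $L$ this also holds for $S=\Lambda$. Rigidity requires at least $k(s-1)$ bars, which has probability at most $e^{-cks}$ by Hoeffding's inequality. At most $C^s$ connected sets of size $s$ contain a given site, and the second claim follows.

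At $p=0.95/d$, the expected number of absent bars in the span is thus at most $e^{-ck}dkN$. Then \eqref{e:insertion} with $G=1$ gives
\[
 \E_{\lambda,q}|\omega|\geq\beta\bigl((1-e^{-ck})dkN-\E_{\lambda,q}|\omega|\bigr).
\]
So $\E_{\lambda,q}|\omega|\geq(1-e^{-ck})pdkN\geq0.9kN$. The mean increases with $\lambda$, which proves the last claim.
\end{proof}

\subsection{Fluctuations of the number of bars}

\begin{lemma}\label{l:variance}
Under $\P_{\lambda,q}$, the variance of $|\omega|$ is at least $dk\beta N(1+\beta)^{-2dk}(1+2dk\beta)^{-2}$.
\end{lemma}

\begin{proof}
Let $X$ be the set of even sites that meet at most one bar of $\omega$. By Lemma~\ref{l:low}, $\E_{\lambda,q}|X|\geq\frac12N(1+\beta)^{-2dk}$. Condition on $X$ and on all bars that do not meet $X$. A bar at a site of degree one lies in no circuit. So the sites of $X$ independently carry a bar, each with probability $2dk\beta/(1+2dk\beta)$. The variance is at least the mean of the conditional variance.
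\end{proof}

\section{Realisation by rigid bodies in three dimensions}\label{a:molecule}

By Tay's theorem \cite{Tay}, a generic body--bar framework in $\R^3$ is independent if and only if every nonempty set $U$ of bodies contains at most $6|U|-6$ bars. We take $d=3$, $\ell=6$ and $k\geq\max\{k_0,7\}$, and build a molecule with $k$ degrees of freedom.

The molecule $W$ has a body $o$ and bodies $(i,j)$ for $1\leq i\leq k-6$ and $1\leq j\leq6k$. The body $(i,j)$ \emph{owns} the following permanent bars:
\begin{itemize}
\item four bars to $o$;
\item one bar to $(i-1,j)$, or to $o$ if $i=1$;
\item one bar to $(i,j-1)$ if $j\geq2$.
\end{itemize}
The $6k$ bodies $(k-6,j)$ are the \emph{ports}. For $U\subset W$, let $n(U)$ be the number of ports in $U$. Let $\sigma(U)$ be $6|U|$ minus the number of permanent bars inside $U$. Then
\[
 \sigma(U)=6\cdot1_{o\in U}+\#\{i:(i,1)\in U\}+\#\{\text{bars owned in $U$ that leave $U$}\}.
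\]
In particular, $\sigma(W)=k$.

\begin{lemma}\label{l:molecule}
Every nonempty $U\subset W$ has $\sigma(U)\geq6$, and either $\sigma(U)\geq k$ or $\sigma(U)>n(U)$.
\end{lemma}

\begin{proof}
If $o\notin U$, each body contributes at least $4$ to $\sigma(U)$, and a body with $i+j$ minimal contributes $6$. Now let $o\in U$, so that $\sigma(U)\geq6$. Suppose $U$ contains a whole column, that is, all $(i,j)$ for some $j$. Then in each of the $k-6$ rows, the body of $U$ with smallest $j$ contributes $1$, so $\sigma(U)\geq k$. Otherwise, each column whose port is in $U$ has a body $(i,j)\in U$ with $i\geq2$ and $(i-1,j)\notin U$. Then $\sigma(U)\geq6+n(U)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:R3}]
Place a copy $W_x$ of the molecule at each site. Attach the $6k$ optional bars at $x$ to distinct ports of $W_x$. We claim that $F\subset\cE$, together with the permanent bars, is independent in $\R^3$ if and only if $F$ satisfies \eqref{e:count}. Necessity follows by taking $U$ to be a union of whole molecules.

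For sufficiency, let $U$ be a nonempty set of bodies and write $U_x=U\cap W_x$. We must show that $\Delta=\sum_x\sigma(U_x)-|F[U]|$ is at least $6$. Let $S$ be the set of sites with $\sigma(U_x)\geq k$, and let $S'$ be the set of other sites with $U_x\neq\emptyset$. If $S\neq\emptyset$, Lemma~\ref{l:molecule} gives
\[
 \Delta\geq k|S|-|F[S]|+\sum_{x\in S'}\bigl(\sigma(U_x)-n(U_x)\bigr)\geq6+|S'|.
\]
If $S=\emptyset$, fix $y\in S'$. Every bar of $F[U]$ uses a port outside $W_y$, so $\Delta\geq\sigma(U_y)+|S'|-1\geq6$. This proves the claim.

The framework therefore has the same number of redundant bars as $\omega$, and the same stressed optional bars. To compare rigid clusters, let $F$ be a basis of $\omega$. In both models the rigid clusters are the maximal sets on which the count for $F$ holds with equality. If $\Delta=6$ and $U$ meets at least two molecules, the bounds above force $S'=\emptyset$ and $|F[S]|=k|S|-6$. Conversely, such an $S$ gives $\Delta=6$ for $U=\bigcup_{x\in S}W_x$. So the rigid clusters that meet more than one molecule are exactly the sets $\bigcup_{x\in S}W_x$, with $S$ a rigid cluster of $\omega$.
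\end{proof}

\end{document}
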